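\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CX}{\mathcal X}
\newcommand{\mgamma}{\widehat{\Gamma}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}

\title{Isomorphism Testing for Graphs Excluding\\ Small Balanced Subdivisions}
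\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdivision is balanced if all edges are replaced by paths of one common length. We show that isomorphism of $n$-vertex graphs without a balanced subdivision of $K_h$ can be decided in time $n^{\polylog(h)}$. This bound was known for excluded minors (Grohe, Neuen and Wiebking, FOCS 2020) and excluded topological subgraphs (Neuen, SODA 2022). It follows that a class closed under subgraphs has a polynomial-time isomorphism test unless it contains a balanced subdivision of every graph. We also show that each composition factor of the automorphism group of a graph without a $K_h$ minor is cyclic, alternating, or a permutation group of degree at most $h^{2+o(1)}$.
\end{abstract}

\section{Introduction}

No polynomial-time algorithm is known for the Graph Isomorphism Problem (GI). Babai \cite{Babai16} solved it in quasipolynomial time, and recent preprints lower the bound to $n^{\CO(\log n)}$ \cite{HJ26} and $n^{o(\log n)}$ \cite{ChenL26}. A parallel line of research asks on which graph classes the problem is tractable.

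For sparse graphs the main steps were the polynomial-time tests of Luks \cite{Luks82} for bounded degree, of Ponomarenko \cite{Ponomarenko91} for excluded minors, and of Grohe and Marx \cite{GroheM15} for excluded topological subgraphs. In each case the exponent has since been made polylogarithmic in the parameter: by Grohe, Neuen and Schweitzer \cite{GNS18} for the degree, by Grohe, Neuen and Wiebking \cite{GNW20} for minors, and by Neuen \cite{Neuen22} for topological subgraphs. For maximum degree $d$, a running time of $d^{\CO(\log d)}n^{\CO(1)}$ due to Ye, Chu and Lin is reported in \cite{ADS26}.

All these classes are closed under subgraphs, and on such classes there is an evident obstacle. The \emph{$r$-subdivision} of a graph replaces every edge by a path of length exactly $r$. Two graphs are isomorphic if and only if their $r$-subdivisions are, so a class containing the $r$-subdivision of $K_k$ contains a copy of GI on $k$ vertices. This argument needs the paths to have equal length, that is, the subdivision must be \emph{balanced}. If the edges of $K_k$ are replaced by paths whose lengths are distinct powers of two, the result has no balanced subdivision of $K_4$. Thus there is a gap between the obstacle and the known algorithms. We close it.

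\begin{theorem}\label{thm:main}
Isomorphism of $n$-vertex graphs that contain no balanced subdivision of $K_h$ can be decided in time $n^{\polylog(h)}$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal C$ be a graph class closed under subgraphs. Then GI is solvable in polynomial time on $\mathcal C$, or for every $k$ there is an $r$ such that $\mathcal C$ contains the $r$-subdivisions of all $k$-vertex graphs.
\end{corollary}

In the second case the problem is GI-complete on $\mathcal C$ whenever a suitable $r$ can be written down in unary in time polynomial in $k$. Some such condition is needed, since very long paths amount to padding.

Our second result concerns automorphism groups. Grohe, Neuen and Wiebking \cite{GNW20} obtain polynomial bounds for the composition factors on the pieces of a graph without a $K_h$ minor, but only after a vertex has been fixed. Grohe, Schweitzer and Wiebking \cite{GSW20} treat the full group. They prove Babai's conjecture \cite{Babai81} that its composition factors, other than cyclic and alternating ones, are bounded in terms of $h$, but their bound is not polynomial. This contrast is pointed out in the conclusion of \cite{GNW20}. We obtain a polynomial bound for the full group.

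\begin{theorem}\label{thm:factors}
For every $\varepsilon>0$ there is a constant $C$ with the following property. If $G$ has no $K_h$ minor, then every composition factor of $\Aut(G)$ is cyclic, alternating, or isomorphic to a subgroup of $S_d$ with $d\le Ch^{2+\varepsilon}$.
\end{theorem}

The exponent cannot be lowered below $1$, because every non-abelian simple subgroup of $S_d$ is the automorphism group of a graph without a $K_{d+3}$ minor.

Our algorithm follows the plan of \cite{GNW20}. It finds an invariant set on which the isomorphisms are under control once one vertex is fixed, enlarges this set by a closure operator, and recurses on the remaining components. Both structural ingredients of that plan have to be replaced.

First, the closure no longer stops at small separators. Their size is unbounded even for $h=5$ (Example~\ref{ex:large}). We show that they have invariant families of colorings with color classes of size $\CO(h^2)$. We then extend the algorithms for labeling cosets from \cite{Neuen22b,Wiebking20} to large sets whose labeling groups have small orbits.

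Second, the initial set cannot be found by contracting edges, since contraction does not preserve lengths. Like Neuen \cite{Neuen22}, we compare the closures of single vertices and connect different closures by many disjoint paths of a fixed color pattern. We show that a connected graph has only one minimal closure. The proof is a greedy construction in a matroid, followed by the theorem that dense graphs contain balanced subdivisions \cite{LiuM23,LTWY23,GHLPW23}.

The proof of Theorem~\ref{thm:factors} is independent of the algorithm. It reduces the statement to a fixed-point property, which we derive from a theorem of Breuillard and Tointon \cite{BT16} on groups of large diameter.

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:groups} collects and extends the group-theoretic algorithms. The two structural theorems are proved in Section~\ref{sec:structure} and combined into the isomorphism test in Section~\ref{sec:algorithm}. Section~\ref{sec:aut} proves Theorem~\ref{thm:factors}.

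\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple. They may carry colors on vertices or on ordered pairs of vertices, and isomorphisms preserve these colors. For $Z\subseteq V(G)$ we write $N(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$. A construction is \emph{invariant} if it commutes with isomorphisms.

A partition $\CP$ of $V(G)$ is \emph{equitable} if, for all $P,P'\in\CP$, all vertices of $P$ have the same number of neighbors in $P'$. Two distinct classes are \emph{adjacent} if this number is positive. The edges between them then form a biregular bipartite graph. In particular, a singleton class is joined to every vertex of each adjacent class. The graph of classes is denoted by $G/\CP$.

\begin{lemma}\label{la:menger}
Let $V_1,\dots,V_k$ be distinct classes of an equitable partition such that consecutive ones are adjacent, and let $Z\subseteq V_k$. There are at least $\frac{|Z|}{|V_k|}\min_i|V_i|$ disjoint paths $v_k,\dots,v_1$ with $v_k\in Z$ and $v_i\in V_i$ for all $i$.
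\end{lemma}

\begin{proof}
Choose $v_k\in V_k$ uniformly, and choose each $v_{i-1}$ uniformly among the neighbors of $v_i$ in $V_{i-1}$. By biregularity $v_i$ is uniform on $V_i$. Hence a set $K$ meeting all the paths in question satisfies $|Z|/|V_k|\le |K|/\min_i|V_i|$. Now apply Menger's theorem.
\end{proof}

\begin{lemma}[{\cite[Lemma 4.5]{GNW20}}]\label{la:trees}
Let $\CP$ be equitable and let $T$ be a subtree of $G/\CP$ with at most $p$ vertices of degree at most one. Suppose that all classes in $T$ have size at least $m$. Then $G$ contains $\lfloor m/(3p)\rfloor$ disjoint copies of $T$, in each of which every class is represented by one of its own vertices.
\end{lemma}

\subsection{Minors and Balanced Subdivisions}

For $h\ge3$ let $\CB_h$ be the class of graphs that do not contain the $r$-subdivision of $K_h$ as a subgraph for any $r\ge1$. It is closed under subgraphs and includes all graphs that exclude $K_h$ as a minor or as a topological subgraph.

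\begin{theorem}[\cite{LTWY23,GHLPW23}]\label{thm:dense}
There is an integer $\alpha\ge1$ such that every graph in $\CB_h$ has average degree less than $\alpha h^2$.
\end{theorem}

If $G\in\CB_h$ contains the $r$-subdivision of a non-empty graph $H$, then $H\in\CB_h$. Therefore
\begin{equation}\label{eq:sparse}
|E(H)|<\alpha h^2\,|V(H)|.
\end{equation}
We also use that graphs without a $K_h$ minor have average degree $\CO(h\sqrt{\log h})$ \cite{Kostochka84,Thomason84}.

\subsection{Weisfeiler-Leman Algorithm}

The $2$-dimensional Weisfeiler-Leman algorithm refines a pair-coloring of $G$, invariantly and in polynomial time, to a \emph{stable} coloring $\chi$. Call a binary relation \emph{definable} if it is a union of color classes of $\chi$. The \emph{fibers} are the classes of the vertex-coloring $v\mapsto\chi(v,v)$. We use the following standard facts (see \cite{ChenP19}).
\begin{enumerate}[label=(W\arabic*)]
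\item Equality and adjacency are definable. Definable relations are closed under Boolean operations, inverse and composition.
\item\label{w:product} In a product of $0/1$-matrices of definable relations, the entry at $(v,w)$ depends only on $\chi(v,w)$.
\item Every color class lies in the product of two fibers, and every definable relation is biregular between any two fibers. In particular, the fibers form an equitable partition.
\end{enumerate}

\subsection{Group Theory}

Maps act on the right and are composed from left to right. The restriction of $\varphi$ to $S$ is $\varphi[S]$, and likewise for sets of maps. Groups are given by generators, and a coset $\Gamma\theta$ by generators of $\Gamma$ together with $\theta$. Membership, orbits, pointwise stabilizers and preimages under restriction are computable in polynomial time \cite{Seress03}.

The class $\mgamma_d$ consists of the finite groups whose composition factors all embed in $S_d$. It is closed under subgroups, quotients and extensions \cite{Luks82}. A \emph{$\mgamma_d$-coset} from $D_1$ to $D_2$ is a set $\Gamma\theta$, where $\Gamma\le\Sym(D_1)$ is in $\mgamma_d$ and $\theta\colon D_1\to D_2$ is a bijection.

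\section{Group-Theoretic Techniques}\label{sec:groups}

\subsection{Hypergraphs and Labeling Cosets}

A \emph{labeling coset} of a set $S$ is a set $\Lambda=\rho\Theta$, where $\rho\colon S\to\{1,\dots,|S|\}$ is a bijection and $\Theta\le S_{|S|}$. The group $\Theta$ is determined by $\Lambda$ and is called its \emph{labeling group}.

\begin{definition}
A \emph{coset system} $\CH$ on a set $D$ is a finite family of \emph{items} $(S_i,\Lambda_i,c_i)$, where $S_i\subseteq D$, $\Lambda_i$ is a labeling coset of $S_i$, and $c_i$ is a color. Repetitions are allowed. A bijection $\varphi\colon D_1\to D_2$ is an \emph{isomorphism} from $\CH_1$ to $\CH_2$ if there is a bijection $i\mapsto j$ between their items such that $c_i=c_j$, $S_i^\varphi=S_j$ and $\Lambda_i=\varphi[S_i]\Lambda_j$.
\end{definition}

In this section $n=|D_1|$, and $m$ is the total number of items or hyperedges. Each set of isomorphisms below is empty or a coset, and is computed as such.

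\begin{theorem}\label{thm:known}
Let $\Gamma\theta$ be a $\mgamma_d$-coset from $D_1$ to $D_2$.
\begin{enumerate}[label=(\alph*)]
\item\label{k:hyper} The isomorphisms in $\Gamma\theta$ between two hypergraphs can be computed in time $(n+m)^{\polylog(d)}$ \cite{Neuen22b}.
\item\label{k:small} The same holds for coset systems in which the sets $S_i$ are distinct and have size at most $d$ \cite[Theorem 3.3]{GNW20}.
\item\label{k:multi} For coset systems in which every $S_i$ is the whole ground set and the $\Lambda_i$ are distinct, all isomorphisms can be computed in time $(n+m)^{\polylog(n)}$ \cite{Wiebking20}, \cite[Theorem 3.6]{GNW20}.
\end{enumerate}
\end{theorem}

\subsection{Labeling Groups with Small Orbits}

We need to allow large sets $S_i$ that carry many different labeling cosets. In the spirit of \cite{FHL80,SW19}, we handle the orbits of the labeling groups one after the other.

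\begin{theorem}\label{thm:orbits}
Let $\CH_1,\CH_2$ be coset systems in which all orbits of all labeling groups have size at most $d$. Their isomorphisms in a given $\mgamma_d$-coset $\Gamma\theta$ can be computed in time $(n+m)^{\polylog(d)}$.
\end{theorem}

\begin{proof}
Refine the colors so that the color of an item determines its size and its labeling group. For each labeling group $\Theta$ list the orbits as $O_1,\dots,O_n$, padded with empty sets. Put $O_{\le\ell}=O_1\cup\dots\cup O_\ell$ and
\[
\Theta^{(\ell)}=\Theta[O_{\le\ell}]\times\prod_{\ell'>\ell}\Sym(O_{\ell'}).
\]
Replace each $\Lambda_i=\rho_i\Theta$ by $\Lambda_i^{(\ell)}=\rho_i\Theta^{(\ell)}$, and let $I_\ell$ be the set of isomorphisms in $\Gamma\theta$ between the resulting systems. Then $I_0\supseteq\dots\supseteq I_n$, and we want $I_n$.

At level $0$ an item is a colored sequence of disjoint sets $B_1,\dots,B_n$. Encode it as the hyperedge $\bigcup_\ell B_\ell\times\{\ell\}$, together with one extra point, fixed by the group, that records its color and multiplicity. Theorem~\ref{thm:known}\ref{k:hyper} yields $I_0$.

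Suppose that $I_\ell\ne\emptyset$ is known. In each system, group the items into classes according to $(S_i,\Lambda_i^{(\ell)},c_i)$. Every $\varphi\in I_\ell$ induces a bijection $K\mapsto K^\varphi$ between the classes. Consider a class $K$ with labeling group $\Theta$, and write $O=O_{\ell+1}$. Classes with $O=\emptyset$ impose no new condition and are ignored. Let $P_K$ and $B_K$ be the sets labeled by $O_{\le\ell}$ and by $O$. All items of $K$ induce the same set of labelings on $P_K$; fix one of them, $\pi_K$. Let $N\trianglelefteq\Theta[O]$ be the group induced on $O$ by the pointwise stabilizer of $O_{\le\ell}$ in $\Theta$. For $i\in K$ and $\varphi\in I_\ell$ define
\begin{align*}
M_i&=\{\lambda[B_K]\mid\lambda\in\Lambda_i,\ \lambda[P_K]=\pi_K\},\\
T_K(\varphi)&=\{\vartheta[O]\mid\vartheta\in\Theta,\ \pi_K\vartheta=\varphi[P_K]\pi_{K^\varphi}\}.
\end{align*}
Both are cosets of $N$.

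Let $j\in K^\varphi$ and $\tau\in T_K(\varphi)$. Consider the labelings that agree with $\varphi\pi_{K^\varphi}$ on $P_K$. Those in $\Lambda_i$ restrict to $M_i\tau$ on $B_K$, and those in $\varphi[S_i]\Lambda_j$ restrict to $\varphi[B_K]M_j$. Two cosets of one group are equal as soon as they meet, so
\begin{equation}\label{eq:step}
\Lambda_i^{(\ell+1)}=\varphi[S_i]\Lambda_j^{(\ell+1)}\iff M_i\tau=\varphi[B_K]M_j .
\end{equation}

Add to the ground set a new copy $O_K$ of $O$ for each class $K$. Extend every $\varphi\in I_\ell$ in all possible ways by maps $O_K\to O_{K^\varphi}$ taken from $T_K(\varphi)$. The same definition applies to automorphisms of the first system, and $T_K(\psi)T_{K^\psi}(\varphi)=T_K(\psi\varphi)$. Hence the extensions form a coset $\widetilde I$. Its group is an extension of a product of groups $N\le S_d$ by a subgroup of $\Gamma$, so it lies in $\mgamma_d$. It is generated by the groups $N$ and one lift of each generator of the group of $I_\ell$.

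On $V_K=B_K\uplus O_K$ define, for $i\in K$,
\[
L_i=\{(\mu\xi,\xi)\mid\mu\in M_i,\ \xi\in\Theta[O]\}.
\]
These are bijections onto $O\uplus O$, which we identify with $\{1,\dots,2|O|\}$. As $N$ is normal, $\{(\nu\xi,\xi)\mid\nu\in N,\xi\in\Theta[O]\}$ is a group, and $L_i$ is a labeling coset. The map $(\varphi[B_K],\tau)$ carries $L_i$ to $L_j$ exactly if the right side of \eqref{eq:step} holds. Let $\CX_K$ consist of the distinct $L_i$ with $i\in K$, colored by their multiplicities. Then an element of $\widetilde I$ extends an element of $I_{\ell+1}$ if and only if it induces an isomorphism from $\CX_K$ to $\CX_{K^\varphi}$ for every $K$.

Since $|V_K|\le2d$, all sets $\Iso(\CX_K,\CX_{K'})$ can be computed by Theorem~\ref{thm:known}\ref{k:multi}. For each isomorphism type, across both systems, choose a representative $K^*$ and a labeling $\rho^*$ of $V_{K^*}$. Give $V_K$ its type as color and the labeling coset $\Iso(\CX_K,\CX_{K^*})\rho^*$. The sets $V_K$ are distinct, so Theorem~\ref{thm:known}\ref{k:small} applies to $\widetilde I$ with parameter $2d$. Restricting the result to $D_1$ gives $I_{\ell+1}$. There are $n$ rounds, each on a ground set of size $\CO(n+nm)$.
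\end{proof}

\subsection{Splitting Small Color Classes}

We recall the closure operator of \cite{GNW20}. Let $G$ be a graph, possibly with a pair-coloring $\chi$, and let $X\subseteq V(G)$. Individualize the vertices of $X$. Then apply two operations until neither changes the partition: Color Refinement, which takes all pair colors into account, and splitting each class of size at most $t$ into singletons. Denote the final partition by $\CP_t(X)$ and the union of its singleton classes by $\cl_t(X)$. Both are invariant and computable in polynomial time.

The partition $\CP_t(X)$ is equitable, and each class is a singleton or has more than $t$ elements. If $a\in\cl_t(X)$, then $\chi(a,\cdot)$ is constant on each class. If $Y\subseteq\cl_t(X)$, then by induction $\CP_t(X)$ refines every partition in the process started from $Y$. Hence $\cl_t(Y)\subseteq\cl_t(X)$.

\begin{theorem}[{\cite[Lemma 5.2]{Neuen22b}, \cite[Theorem 3.8]{GNW20}}]\label{thm:closure}
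Let $G_1,G_2$ be vertex- or pair-colored graphs on $n$ vertices, and let $\Gamma\theta$ be a $\mgamma_t$-coset from $X_1\subseteq V(G_1)$ to $X_2\subseteq V(G_2)$. Consider the isomorphisms $\varphi$ with $\varphi[X_1]\in\Gamma\theta$. In time $n^{\polylog(t)}$ one can conclude that there are none, or compute a $\mgamma_t$-coset from $\cl_t(X_1)$ to $\cl_t(X_2)$ that contains all their restrictions.
\end{theorem}

\section{The Structure of Graphs Excluding a Balanced Subdivision}\label{sec:structure}

Throughout this section and the next, let
\[
b=\alpha h^2,\qquad s=4h^2,\qquad t=16\,b^2s^4 .
\]
A set is \emph{large} if it has more than $t$ elements.

\subsection{The Strategy}

In \cite{GNW20} every component of $G-\cl_t(X)$ has fewer than $h$ neighbors. In $\CB_h$ there is no such bound.

\begin{example}\label{ex:large}
Take vertices $a_1,\dots,a_k$ and more than $t$ disjoint paths with $10^k$ vertices each. Join $a_i$ to the $10^i$-th vertex of every path. The set $X=\{a_1,\dots,a_k\}$ is its own closure, and each path has $k$ neighbors in it. Nevertheless the graph is in $\CB_5$. Indeed, the branch vertices of a subdivided $K_5$ would lie in $X$. If $a_m$ is the vertex of highest index on a path between two of them, then the length of this path is between $0.9\cdot10^m$ and $3\cdot10^m$. So in a balanced subdivision all ten paths would contain the same vertex $a_m$.
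\end{example}

The vertices of this separator are all distinguishable. Our first structural theorem shows that something similar always happens.

\begin{theorem}\label{thm:separator}
Let $G\in\CB_h$, and let $\CP$ be an equitable partition whose classes are singletons or large. Let $D$ be the union of the singletons, $Z$ a component of $G-D$, and $P$ a class meeting $Z$. In $G/\CP$ mark the singletons, individualize $P$, and let $\kappa_P$ be the vertex-coloring computed by the $2$-dimensional Weisfeiler-Leman algorithm. Then each color of $\kappa_P$ occurs fewer than $s$ times on $N(Z)$.
\end{theorem}

This makes Theorem~\ref{thm:orbits} applicable to the separators. The second theorem provides the set from which the closure is grown.

\begin{theorem}\label{thm:initial}
Given $h$ and a connected graph $G$, one can in polynomial time either conclude correctly that $G\notin\CB_h$, or compute an invariant pair-coloring $\chi$ and an invariant non-empty set $X\subseteq V(G)$ such that, with respect to $\chi$, we have $\cl_t(\{v\})=X$ for all $v\in X$.
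\end{theorem}

\subsection{Coloring the Separators}

Both theorems rest on the following lemma.

\begin{lemma}\label{la:fan}
Let $\CP$ be an equitable partition of $G\in\CB_h$. Let $\CQ_0,\dots,\CQ_k$ be disjoint non-empty subsets of $\CP$, called layers, such that the classes in $\CQ_0$ are singletons and those in the other layers are large. Suppose that each class in $\CQ_i$, $i\ge1$, has at least one adjacent class in $\CQ_{i-1}$, and call these its children. Suppose also that all classes in $\CQ_i$ have the same number $\rho_i$ of descendants in $\CQ_0$. Then $\rho_k<s$.
\end{lemma}

\begin{proof}
We have $\rho_0=1$. If the lemma fails, we may assume that $k$ is the least index with $\rho_k\ge s$. Fix $R\in\CQ_k$ and discard all classes that are not descendants of $R$. The remaining classes in $\CQ_0$ are called leaves.

Say that a class $P\ne R$ \emph{dominates} a class $Q$ if every descending path from $R$ to $Q$ contains $P$. Let $P\in\CQ_j$. Since $\rho_j<\rho_k$, there is another remaining class $P'\in\CQ_j$. None of the $\rho_j$ leaves below $P'$ is dominated by $P$, and $P$ dominates at most $\rho_j$ leaves. So $P$ dominates at most $\rho_k/2$ leaves.

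Assign real values to the classes other than $R$, from top to bottom. The children of $R$ get distinct values. If all parents of a lower class have the same value, it inherits this value. Otherwise it gets a new value strictly between the least and the greatest value of its parents. By induction, all classes with a given value are dominated by the class at which this value was introduced. Thus no value is taken by more than $\rho_k/2$ leaves.

Let $\theta$ be least such that at least $\rho_k/4$ leaves have value at most $\theta$. Call a class \emph{low} if its value is at most $\theta$, and \emph{high} otherwise. There are at least $\rho_k/4\ge h^2$ leaves of each kind. Apart from the children of $R$, every low class has a low parent and every high class has a high parent. Choosing such parents gives a tree rooted at $R$ in which the path between a low and a high leaf passes through $R$. Its length is therefore $2k$.

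Pick low leaves $u_1,\dots,u_h$ and high leaves $w_{ij}$ for $1\le i<j\le h$, all distinct. Let $T$ be the union of their paths to $R$, with the picked leaves removed. It is a tree of large classes with at most $h^2$ vertices of degree at most one. By Lemma~\ref{la:trees}, $G$ contains $h^2$ disjoint copies of $T$. A picked leaf is joined to all vertices of its parent class. So we can connect each $w_{ij}$ to $u_i$ and to $u_j$ by paths of length $2k$, using a separate copy for each path. This is a $4k$-subdivision of $K_h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separator}]
Let $a\in N(Z)$ and let $\CQ_0$ be the fiber of $G/\CP$ containing $\{a\}$. As $Z$ is connected, $G/\CP$ has a path from $\{a\}$ to $P$ on which all classes but the first are large. Hence there are distinct fibers $\CQ_0,\CQ_1,\dots,\CQ_k=\{P\}$ such that consecutive ones are adjacent and all but the first consist of large classes. The descendant relation is definable, so Lemma~\ref{la:fan} applies. By biregularity every member of $\CQ_0$ is a descendant of $P$. Thus $|\CQ_0|=\rho_k<s$.
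\end{proof}

\subsection{Finding an Initial Set}

Let $G$ be connected and start with its stable coloring $\chi$. Compute, with respect to $\chi$, the relation
\[
\{(v,w)\mid w\in\cl_t(\{v\})\}.
\]
If it is not definable, add it to the coloring, run the Weisfeiler-Leman algorithm, and repeat. After at most $n^2$ rounds we have an invariant stable coloring $\chi$ whose own closure relation is definable. We fix this coloring.

The closure relation is reflexive and transitive. A \emph{core} is an inclusion-minimal set of the form $\cl_t(\{v\})$. If $D$ is a core, then $\cl_t(\{a\})=D$ for all $a\in D$. So cores are pairwise disjoint, and lying in a common core is a definable relation. Let $W$ be the union of the cores and $U=V(G)\setminus W$. Both are unions of fibers. We shall prove that there is only one core if $G\in\CB_h$, which we assume from now on.

For a core $D$ write $\CP_D=\CP_t(D)$. This equitable partition refines the fibers. Its singletons are the vertices of $D$, its other classes are large, and $\chi(a,\cdot)$ is constant on each class for each $a\in D$. In particular,
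\begin{equation}\label{eq:large}
a\in D,\ x\notin D\quad\Longrightarrow\quad|\{x'\mid\chi(a,x')=\chi(a,x)\}|>t.
\end{equation}

Fix a fiber $A\subseteq W$ and let $G_A=G[A\cup U]$. The \emph{depth} of a vertex is its distance from $A$ in $G_A$. It is constant on fibers. For every fiber of finite depth $i\ge1$ choose an adjacent \emph{parent} fiber of depth $i-1$. A \emph{descending path} moves from each fiber to its parent until it reaches $A$. For a vertex $y$ of finite depth let $A(y)$ be the non-empty set of ends of descending paths from $y$.

Call $y$ \emph{private} if $A(y)$ lies in a single core, and denote this core by $D(y)$. All vertices on a descending path from a private vertex are private and have the same core. The relation $a\in A(y)$ is definable. Hence $|A(y)|$ and privacy depend only on the fiber of $y$, and the relation $x\in D(y)$ is definable too.

\begin{lemma}\label{la:private}
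Let $F$ be a private fiber of depth $k$. Then $|A(y)|<s$ for all $y\in F$. If $k\ge1$, then $|F|\ge t|A|/s$.
\end{lemma}

\begin{proof}
Let $F=F_k,\dots,F_0=A$ be the chain of parents, and let $D=D(y)$. Two vertices of $F_i$ in the same class of $\CP_D$ have the same set $A(\cdot)\cap D$. So if one of them has core $D$, both do, and their sets $A(\cdot)$ are equal. Let $\CQ_i$ consist of the classes of $\CP_D$ in $F_i$ whose vertices have core $D$. They are singletons for $i=0$. For $i\ge1$ they lie in $U$ and are therefore large. By equitability, the descendants in $\CQ_0$ of the class of $x$ are the elements of $A(x)$. Lemma~\ref{la:fan} gives $|A(y)|<s$.

Let $k\ge1$. By \eqref{eq:large} and biregularity, each $a\in A$ lies in $A(y)$ for more than $t$ vertices $y\in F$. Counting these pairs gives $t|A|\le s|F|$.
\end{proof}

\begin{lemma}\label{la:exit}
Let $F_k,\dots,F_0=A$ be the chain of parents of a private fiber $F_k$, and let $Y$ be a fiber not in this chain. If some $y\in F_k$ has a neighbor in $Y\setminus D(y)$, then $|Y|\ge t|A|/(2bs^2)$.
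\end{lemma}

\begin{proof}
By definability, every $y\in F_k$ has such a neighbor. Let $M\subseteq F_k$ be maximal such that the sets $A(y)$, $y\in M$, are disjoint, and let $\rho<s$ be their size. Their union meets $A(y)$ for every $y\in F_k$, and each vertex of $A$ lies in $A(y)$ for exactly $\rho|F_k|/|A|$ vertices $y$. Thus $\rho^2|M|\ge|A|$.

For $y\in M$ take a descending path $y=y_k,\dots,y_0$ and a neighbor $y_{k+1}\in Y\setminus D(y)$ of $y$. The classes $P_1,\dots,P_{k+1}$ of $y_1,\dots,y_{k+1}$ in $\CP_{D(y)}$ are distinct and large. The vertex $y_0$ is joined to all of $P_1$. By Lemma~\ref{la:menger} there are $t$ paths of length $k+1$ from $y_0$ through these classes to $Y$, disjoint except for $y_0$.

Every vertex $x\notin Y$ on these paths satisfies $A(x)\subseteq A(y)$. So paths that belong to different elements of $M$ meet only in $Y$. Together they form the $(k+1)$-subdivision of a simple graph with $t|M|$ edges and at most $|M|+|Y|$ vertices. By \eqref{eq:sparse} we have $t|M|<b(|M|+|Y|)$. Hence $|Y|\ge t|M|/(2b)\ge t|A|/(2bs^2)$.
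\end{proof}

\begin{lemma}\label{la:nopath}
No path in $G_A$ joins two vertices of $A$ that lie in different cores.
\end{lemma}

\begin{proof}
Suppose that $z_0,\dots,z_r$ is a shortest such path, and let $k=\lfloor(r-1)/2\rfloor$. Since $2k<r$, all vertices of depth at most $k$ are private. The depth of $z_i$ is $\min\{i,r-i\}$. Indeed, a closer vertex of $A$ would be at distance less than $r$ from both $z_0$ and $z_r$, and it cannot share a core with both. So $z_k$ and $z_{r-k}$ have depth $k$, and their cores are those of $z_0$ and $z_r$.

Let $F,F'$ be the fibers of $z_k,z_{r-k}$. A \emph{link} is a pair $(y,y')$ of the same color as $(z_k,z_{r-k})$. Every link satisfies $D(y)\ne D(y')$. If $r$ is odd, then $y$ and $y'$ are adjacent. If $r$ is even, let $Y$ be the fiber of $z_{k+1}$, which has depth $k+1$. Then all links have the same positive number of common neighbors in $Y$, which we call \emph{midpoints}. Lemma~\ref{la:exit} gives $|Y|\ge t|A|/(2bs^2)$.

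For $k\ge1$ call a subset of $F\cup F'$ \emph{independent} if its vertices have descending paths that are disjoint outside $A$. These are the independent sets of a matroid, namely a gammoid \cite{Oxley11}. By Lemmas~\ref{la:menger} and~\ref{la:private},
\begin{equation}\label{eq:rank}
\operatorname{rank}(Z)\ge\frac{|Z|}{|F|}\cdot\frac{t|A|}{s}\qquad\text{for all }Z\subseteq F,
\end{equation}
and likewise for $F'$. We select $b|A|$ links $(y_i,y_i')$, with midpoints $x_i$ if $r$ is even, such that
\begin{enumerate}[label=(\roman*)]
\item\label{c:ind} if $k\ge1$, all $y_i,y_i'$ are distinct and form an independent set,
\item\label{c:mid} if $r$ is even, the $x_i$ are distinct, and
\item\label{c:pair} no unordered pair $\{a,a'\}$ with $a\in A(y_i)$ and $a'\in A(y_i')$ arises for two indices $i$.
\end{enumerate}
Suppose that $j<b|A|$ links have been selected. Choose a uniformly random link $(y,y')$ and, if $r$ is even, a uniformly random midpoint $x$ of it. Then $y$ and $y'$ are uniform on their fibers. So is $x$, because by \ref{w:product} all vertices of $Y$ are midpoints of the same number of links.

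Consider \ref{c:ind}. Let $I$ be the set of ends selected so far. Its span has rank $2j$. By \eqref{eq:rank}, each of $y,y'$ lies in this span with probability at most $2bs/t$. If neither does, then $I\cup\{y\}$ and $I\cup\{y'\}$ are independent. Use the paths for the first set at the vertices with core $D(y)$, and the paths for the second set at all other vertices. Descending paths with different cores are disjoint, so $I\cup\{y,y'\}$ is independent.

Condition \ref{c:mid} fails with probability at most $j/|Y|\le2b^2s^2/t$.

For \ref{c:pair} let $p(a,a')$ be the probability that $a\in A(y)$ and $a'\in A(y')$. By \ref{w:product} it depends only on $\chi(a,a')$, and by Lemma~\ref{la:private} its sum over all pairs is at most $s^2$. If $a,a'$ lie in different cores, then by \eqref{eq:large} their color class has more than $t|A|$ pairs. So $p(a,a')\le s^2/(t|A|)$. At most $2js^2$ ordered pairs are forbidden, and all of them are of this kind. Hence \ref{c:pair} fails with probability at most $2bs^4/t$.

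Since $4bs+2b^2s^2+2bs^4<t$, the selection can be continued.

Extend the selected links by descending paths that are disjoint outside $A$. We obtain $b|A|$ internally disjoint paths of length $r$ that meet $A$ exactly in their ends. The two ends of each path are distinct, and by \ref{c:pair} no two paths have the same pair of ends. This contradicts \eqref{eq:sparse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
The algorithm computes $\chi$ and the cores. If there is exactly one core, it returns this core as $X$. Otherwise it reports that $G\notin\CB_h$.

Suppose that $G\in\CB_h$ has two cores, and let $z_0,\dots,z_r$ be a shortest path between different cores. Its inner vertices lie in $U$. Let $A,A'$ be the fibers of $z_0,z_r$. Reversing the path if necessary, we may assume $|A|\ge|A'|$. By Lemma~\ref{la:nopath} we have $A\ne A'$, the vertex $z_{r-1}$ is private with respect to $A$, and $D(z_{r-1})$ is the core of $z_0$. The neighbor $z_r$ lies outside this core, and $A'$ is disjoint from $A\cup U$. Lemma~\ref{la:exit} gives $|A'|\ge t|A|/(2bs^2)>|A|$, a contradiction.
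\end{proof}

\section{The Isomorphism Test}\label{sec:algorithm}

The following statement implies Theorem~\ref{thm:main}. The parameter need not be known, since one can try $h=3,4,\dots$ in turn.

\begin{theorem}\label{thm:algorithm}
Given $h$ and two vertex-colored graphs on $n$ vertices, one can in time $n^{\polylog(h)}$ either conclude correctly that one of them is not in $\CB_h$, or decide whether they are isomorphic.
\end{theorem}

\begin{proof}
Components can be compared in pairs, so assume that both graphs are connected.

\medskip\noindent\emph{The decomposition.}
Let $G$ be one of the graphs. For a connected set $Z\subseteq V(G)$ let $G\langle Z\rangle$ be the graph on $Z\cup N(Z)$ formed by the edges with an end in $Z$. It keeps the vertex colors, and the vertices of $N(Z)$ get an additional mark.

We build a rooted tree of connected sets $Z$, each with a non-empty set $\CK(Z)$ of colorings of $N(Z)$. The root is $V(G)$, with the empty coloring. For a node $Z$, apply Theorem~\ref{thm:initial} to $G[Z]$ to get $\chi_Z$ and $X(Z)$. In $G\langle Z\rangle$, without pair colors, let
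\[
\CP(Z)=\CP_t\big(N(Z)\cup X(Z)\big),\qquad D(Z)=\cl_t\big(N(Z)\cup X(Z)\big).
\]
The children of $Z$ are the components $Z'$ of $G[Z\setminus D(Z)]$. They satisfy $N(Z')\subseteq D(Z)$. Let $\CK(Z')$ be the set of restrictions to $N(Z')$ of the colorings $\kappa_P$ of Theorem~\ref{thm:separator}, applied to $G\langle Z\rangle$ and $\CP(Z)$, where $P$ ranges over the classes meeting $Z'$. If Theorem~\ref{thm:initial} rejects, or if one of these restrictions has a color class of size at least $s$, we report that $G\notin\CB_h$.

The sets $X(Z)$ are non-empty and disjoint. So there are at most $n$ nodes, each with at most $n$ colorings, and the construction takes polynomial time. The objects $\chi_Z$, $X(Z)$, $D(Z)$, the children $Z'$ and their sets $\CK(Z')$ depend invariantly on $G\langle Z\rangle$.

\medskip\noindent\emph{The table.}
For nodes $Z_1,Z_2$ of either tree and colorings $\kappa_i\in\CK(Z_i)$, consider the isomorphisms from $G\langle Z_1\rangle$ to $G\langle Z_2\rangle$ that carry $\kappa_1$ to $\kappa_2$. Here $G$ stands for the graph containing the respective node. Let $\Phi(Z_1,\kappa_1;Z_2,\kappa_2)$ be the set of their restrictions to $N(Z_1)$. We compute these $\CO(n^4)$ sets in order of increasing $|Z_1|=|Z_2|$. The input graphs are isomorphic exactly if the entry for the two roots is non-empty.

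Fix an entry and a vertex $v_1\in X(Z_1)$. For each $v_2\in X(Z_2)$ we find the restrictions of the isomorphisms that map $v_1$ to $v_2$. The entry is the union of these cosets. A choice of $v_2$ is dropped as soon as a step shows that it admits no isomorphism.

Apply Theorem~\ref{thm:closure} to the pair-colored graphs $(G[Z_i],\chi_{Z_i})$ and the map $v_1\mapsto v_2$. This gives a $\mgamma_t$-coset from $X(Z_1)$ to $X(Z_2)$. The bijections carrying $\kappa_1$ to $\kappa_2$ form a $\mgamma_t$-coset as well, because $s\le t$. Apply Theorem~\ref{thm:closure} to the graphs $G\langle Z_i\rangle$ and the product of these two cosets. We obtain a $\mgamma_t$-coset $\Gamma\theta$ from $D(Z_1)$ to $D(Z_2)$ containing the restriction of every isomorphism we are looking for.

Define a coset system $\CH_i$ on $D(Z_i)$ with three kinds of items, which get disjoint sets of colors.
\begin{itemize}
\item Each vertex is an item. Its color records its color in $G\langle Z_i\rangle$ and, if defined, its $\kappa_i$-color.
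\item Each edge of $G\langle Z_i\rangle$ inside $D(Z_i)$ is an item, with both of its labelings.
\item Each pair $(Z',\kappa')$, where $Z'$ is a child of $Z_i$ and $\kappa'\in\CK(Z')$, is an item on the set $N(Z')$. Two such pairs have the same type if their table entry is non-empty. For each type fix a representative $(Z^*,\kappa^*)$ and a labeling $\rho^*$ of $N(Z^*)$. The labeling coset of the item is $\Phi(Z',\kappa';Z^*,\kappa^*)\rho^*$, and its color consists of its type and the number $|\CK(Z')|$.
\end{itemize}
The labeling groups of the last kind preserve $\kappa^*$, so their orbits have size less than $s$. By Theorem~\ref{thm:orbits} we can compute the isomorphisms from $\CH_1$ to $\CH_2$ in $\Gamma\theta$. By invariance they include the restrictions of all isomorphisms that we are looking for.

Conversely, let $\varphi$ be an isomorphism from $\CH_1$ to $\CH_2$. We show that it extends to the graphs $G\langle Z_i\rangle$. Call two children $Z',Z''$ of $Z_i$ \emph{twins} if $|\CK(Z')|=|\CK(Z'')|$, $N(Z')=N(Z'')$, and the identity on this set extends to an isomorphism from $G\langle Z'\rangle$ to $G\langle Z''\rangle$. Say that a child $Z'$ of $Z_1$ \emph{matches} a child $Z''$ of $Z_2$ if $|\CK(Z')|=|\CK(Z'')|$ and $\varphi[N(Z')]$ extends to such an isomorphism. Matching is a partial bijection between twin classes. The bijection between items pairs items of matching children only. So every twin class has a matching class with the same number of items, and therefore with the same number of children. Pair up these children and combine the extensions. Together with $\varphi$ they form an isomorphism that carries $\kappa_1$ to $\kappa_2$.

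Restricting the computed cosets to $N(Z_1)$ thus gives the entry. In total we make polynomially many calls to Theorems~\ref{thm:orbits} and~\ref{thm:closure}, on inputs of polynomial size and with parameter $t=\CO(h^{12})$.
\end{proof}

For Corollary~\ref{cor:dichotomy}, note that a class contained in no $\CB_h$ has, for each $k$, a member containing a balanced subdivision of $K_k$. Its subgraphs include the corresponding subdivisions of all $k$-vertex graphs.

\section{Automorphism Groups of Graphs Excluding a Minor}\label{sec:aut}

We use the following consequence of the structure theorem of Breuillard and Tointon for groups of large diameter.

\begin{theorem}[\cite{BT16}]\label{thm:bt}
For every $\eta>0$ there is a constant $C_0$ with the following property. Let $L$ be a finite group and $S$ a symmetric generating set containing the identity. If the Cayley graph has diameter at least $\max\{C_0,(|L|/|S|)^\eta\}$, then some non-trivial quotient of $L$ has a nilpotent subgroup of index at most $C_0$.
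\end{theorem}

In the next proof, the contraction of edge orbits goes back to Babai \cite{Babai74} and is also used in \cite{GSW20}. Building a minor from random paths is an idea from \cite{BLR10}.

\begin{lemma}\label{la:fixed}
For every $\varepsilon>0$ there is a constant $C$ with the following property. If a finite perfect group $L$ acts without a fixed vertex on a connected graph that has no $K_h$ minor, then $L$ has a proper subgroup of index at most $Ch^{2+\varepsilon}$.
\end{lemma}

\begin{proof}
Among all such graphs for $L$ choose $G$ with $|V(G)|+|E(G)|$ minimal. Let $E'$ be an edge orbit. Some component of $(V(G),E')$ is $L$-invariant, since otherwise contracting all components would give a smaller example. By minimality this component is $G$. So $L$ is transitive on the edges, and either there is one vertex orbit or $G$ is bipartite between two. Let $V_1$ be a smallest vertex orbit, $N=|V_1|$ and $v\in V_1$. The stabilizer $L_v$ is a proper subgroup of index $N$.

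The set $S=\{g\in L\mid\dist(v,v^g)\le2\}$ is symmetric, contains $L_v$ and generates $L$. Let $\gamma$ be the diameter of its Cayley graph. Choose $0<\eta<1/2$ with $2/(1-2\eta)<2+\varepsilon$. If $\gamma\ge\max\{C_0,N^\eta\}$, then Theorem~\ref{thm:bt} applies. A non-trivial perfect group is not nilpotent, so we get a proper subgroup of index at most $C_0$. We may therefore assume $\gamma<\max\{C_0,N^\eta\}$. A shortest path between two vertices of $V_1$ has at most $\ell=2\gamma+1$ vertices.

Choose two independent uniform vertices of $V_1$ and a uniform shortest path between them. Its distribution is $L$-invariant, so it contains any given vertex with probability at most $\ell/N$. Two independent paths of this kind meet with probability at most $\ell^2/N$.

Let $k=\lfloor\sqrt N/(4\ell)\rfloor$ and suppose that $k\ge1$. For $1\le i,j\le k$ choose independent uniform vertices $u_i,w_j,z_{ij}\in V_1$. Then choose uniform shortest paths $P_{ij}$ from $u_i$ to $z_{ij}$ and $Q_{ij}$ from $w_j$ to $z_{ij}$. Call $(i,j)$ \emph{bad} if one of the following holds:
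\begin{itemize}
\item $P_{ij}$ meets some $P_{i'j'}$ with $i'\ne i$, or $Q_{ij}$ meets some $Q_{i'j'}$ with $j'\ne j$;
\item $P_{ij}$ meets $Q_{i'j'}$, or $Q_{ij}$ meets $P_{i'j'}$, for some $(i',j')\ne(i,j)$;
\item $u_i$ lies on $Q_{ij}$.
\end{itemize}
Each of these events compares two independent objects. So $(i,j)$ is bad with probability at most $4k^2\ell^2/N+\ell/N\le1/2$. Fix an outcome with at least $k^2/2$ good pairs.

Let $W_j$ be the union of the paths $Q_{ij}$ with $(i,j)$ good. Let $U_i$ be the union, over the good pairs $(i,j)$, of the part of $P_{ij}$ before its first vertex on $Q_{ij}$. The non-empty sets among the $U_i$ and $W_j$ are connected and pairwise disjoint, and $U_i$ is adjacent to $W_j$ for each good pair. So $G$ has a minor of average degree at least $k/2$, and $k=\CO(h\sqrt{\log h})$.

Thus $N=\CO(\ell^2h^2\log h)$, and this also holds if $k=0$. Since $\ell\le3\max\{C_0,N^\eta\}$, the choice of $\eta$ gives $N\le Ch^{2+\varepsilon}$.
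\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
Let $T$ be a composition factor of $\Aut(G)$ that is neither cyclic nor alternating. Following a device of Wielandt, let $L$ be minimal among the subnormal subgroups of $\Aut(G)$ that have a composition factor isomorphic to $T$. No maximal normal subgroup of $L$ has such a factor. Hence every simple quotient of $L$ is isomorphic to $T$. In particular, $L$ is perfect.

Let $F$ be the set of vertices fixed by $L$. Let $Z_1$ be a component of $G-F$ and let $Z_1,\dots,Z_m$ be its images under $L$. Suppose that $m\ge2$. Let $\Gamma$ be the group of automorphisms that fix $F$ pointwise and permute the $Z_i$. It contains $L$ as a subnormal subgroup. If $g\in L$ maps $Z_i$ to $Z_j\ne Z_i$, then the permutation that acts as $g$ on $Z_i$, as $g^{-1}$ on $Z_j$ and trivially elsewhere is in $\Gamma$. So $\Gamma$ induces $S_m$, and $L$ induces a non-trivial subnormal subgroup of $S_m$. The simple quotients of such a subgroup are cyclic or alternating, a contradiction.

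Therefore $L$ acts on the connected graph $G[Z_1]$ without a fixed vertex. By Lemma~\ref{la:fixed} it has a proper subgroup of index $d\le Ch^{2+\varepsilon}$. The action on the cosets gives a non-trivial subgroup of $S_d$ that maps onto $T$. Stabilize its points one by one until the image in $T$ becomes proper. This image has index at most $d$, so the simple group $T$ embeds in $S_d$.
\end{proof}

For the lower bound mentioned in the introduction, let $T\le S_d$ be non-abelian and simple. Take the vertices $1,\dots,d$. For every $g\in T$ add a new path $x_0,\dots,x_d$ and join $x_i$ to $i^g$ for $i\ge1$. An automorphism preserves $\{1,\dots,d\}$, as these are the vertices of degree more than three. It is determined by the permutation $\pi$ that it induces there, and $\pi$ occurs exactly if $T\pi=T$. So the automorphism group is $T$. Deleting $d$ vertices leaves a forest, so there is no $K_{d+3}$ minor.

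\section{Conclusion}

On classes closed under subgraphs, balanced subdivisions of large cliques are the only obstacle to polynomial-time isomorphism testing, and the exponent depends polylogarithmically on their order. For graphs without a $K_h$ minor, the exceptional composition factors of the automorphism group have permutation degree polynomial in $h$. The best exponent in Theorem~\ref{thm:factors} lies between $1$ and $2$. Our constant is not explicit, because that of Theorem~\ref{thm:bt} is not.

These results enlarge the range of tractable classes, but they do not improve the running time for general graphs or for graphs of bounded degree. We also do not obtain fixed-parameter tractability on $\CB_h$. Apart from the calls to Theorems~\ref{thm:known} and~\ref{thm:closure}, the algorithm runs in polynomial time independently of $h$, so fixed-parameter versions of these subroutines would carry over. Finally, the question from \cite{GNW20} whether graphs of rank-width $k$ have an isomorphism test running in time $n^{\polylog(k)}$ is not settled here.

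\end{document}
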